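\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\Core}{\operatorname{Core}}
\newcommand{\Rs}{R_{\mathrm{star}}}

\begin{document}

\title[The spectral radius of sparse random hypergraphs]{Stars, cliques and hubs: large deviations of the spectral radius of sparse random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\HH$ be the random $k$-uniform hypergraph on $n$ vertices, $k\ge3$, with edge probability $p\to0$ and expected degree $d\ge n^{-o(1)}$. We find the leading asymptotics of the logarithm of the probability that the spectral radius of $\HH$ exceeds its typical value by a constant factor. Three mechanisms compete: a vertex of large degree, a clique, and a hub. The first is optimal only when $d$ is at most polylogarithmic. The available hubs change each time $d$ passes one of the $k-1$ scales $n^{J(k-1)/k}$. Away from these scales we obtain the rate in closed form, and on them we reduce it to a deterministic extremal problem.

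The proof adapts the cores and degree decompositions that Basak used for graphs. In place of the trace of a power of the adjacency matrix, we use cores defined through the eigenvector.
\end{abstract}

\maketitle

\section{Introduction and main results}

How likely is the top eigenvalue of a sparse random structure to be much larger than usual, and what causes this when it happens? For the Erd\H os--R\'enyi graph $\mathbb G(n,p)$ these questions now have precise answers. Write $d=np$, and let $\Delta$ be the maximum degree. Krivelevich and Sudakov \cite{KS} showed that the top adjacency eigenvalue $\lambda$ is typically $(1+o(1))\max\{d,\sqrt\Delta\}$. Its upper tail for fixed $p$ was studied by Lubetzky and Zhao \cite{LZ}. For $n^{1/2}\ll d\ll n$, the results of Cook and Dembo \cite{CD} and of Bhattacharya and Ganguly \cite{BG} give
\begin{equation}\label{eq:graph1}
-\log\PP(\lambda\ge(1+\delta)d)=(1+o(1))\min\{\tfrac12(1+\delta)^2,\ \delta(1+\delta)\}\,d^2\log(1/p).
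\end{equation}
The range $n^{-o(1)}\le d\ll\sqrt{\log n/\log\log n}$ was settled by Bhattacharya, Bhattacharya and Ganguly \cite{BBG}. In between, for $\sqrt{\log n/\log\log n}\ll d\le n^{1/2-o(1)}$, Basak \cite{Ba} proved that
\begin{equation}\label{eq:graph2}
-\log\PP(\lambda\ge(1+\delta)d)=(1+o(1))\min\{\log d,\ \tfrac12\log(1/p)\}\,(1+\delta)^2d^2 .
\end{equation}

This paper treats the same problem for hypergraphs. The \emph{spectral radius} of a $k$-uniform hypergraph $G$ on $[n]$ is
\[
\lambda(G):=\max\Big\{k\sum_{e\in G}\prod_{v\in e}x_v:\ x\in[0,\infty)^n,\ \sum_vx_v^k=1\Big\}.
\]
It is the largest eigenvalue of the adjacency tensor of $G$, normalized so that a regular hypergraph has spectral radius equal to its degree \cite{CoDu,Ni}. Let $\HH$ contain each $k$-subset of $[n]$ independently with probability $p$. From now on $d:=\binom{n-1}{k-1}p$.

Upper tails of \emph{subhypergraph counts} in $\HH$ have been studied by Liu and Zhao \cite{LiuZ} and by Cook, Dembo and Pham \cite{CDP}. Work on the \emph{spectrum} of $\HH$ has concentrated on typical behavior; see \cite{FW,Ni,Co}, and \cite{LP} for recent bounds on Euclidean norms of sparse random tensors. We know of no earlier determination of the upper tail of $\lambda(\HH)$ for $k\ge3$ in any range with $p\to0$. One obstacle is that the proofs of \eqref{eq:graph1} and \eqref{eq:graph2} use linear algebra: spectral decompositions in \cite{CD}, and the bound $\lambda^{2s}\le\operatorname{Tr}A^{2s}$ in \cite{Ba}. A tensor has exponentially many eigenvalues, and neither tool carries over directly.

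\subsection*{Informal summary of the main result}
Consider three ways to force $\lambda(\HH)\ge t$.
\begin{itemize}
\item A \emph{star}: some vertex has degree $t^k$.
\item A \emph{clique}: a complete hypergraph of degree $t$ is present. It has order $t^{k/(k-1)}$ edges.
\item A \emph{hub of order $J$}: for some small set $S$, all $k$-sets with exactly $J$ vertices outside $S$ are present. Unlike the first two, a hub acts together with the rest of $\HH$. It also needs order $t^{k/(k-1)}$ edges, and is therefore available once this number exceeds $n^J$.
\end{itemize}
We prove that on the logarithmic scale nothing is cheaper than the best of these, and that no mixture improves on it. Among hubs, only the largest available order matters.

\subsection{Main results}
Fix $k\ge3$. We allow a general threshold $t=t(n)$, subject to
\begin{equation}\label{eq:ass}
p\ge n^{-k},\qquad 1\ll t\ll n^{k-1},\qquad \frac dt\to\rho\in[0,1),\qquad \liminf_{n\to\infty}\frac{t^k\log(t^k/d)}{\log n}>1 .
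\end{equation}
The last two conditions say that $t$ exceeds the typical value of $\lambda(\HH)$ by a constant factor. With the convention $0^0=1$, put
\[
\kappa:=\Big(\frac{k!}{k^k}\Big)^{\frac1{k-1}},\qquad
\beta_j:=\binom kj\Big(\frac jk\Big)^j\Big(1-\frac jk\Big)^{k-j},\qquad
\varphi_J:=\min\Big\{1,\frac{(1-\rho)^J}{\beta_J}\Big\}^{\frac1{k-1}},
\]
and
\[
\Rs:=t^k\log(t^k/d)-\log n,\qquad R_J:=\kappa\,\varphi_J\,t^{k/(k-1)}\log(1/p).
\]

\begin{thm}\label{thm:main}
Assume \eqref{eq:ass}, and let $J\in\{0,\dots,k-1\}$ be such that $n^J\ll t^{k/(k-1)}\ll n^{J+1}$. Then
\[
-\log\PP(\lambda(\HH)\ge t)=(1+o(1))\min\{\Rs,R_J\}.
\]
\end{thm}

The theorem includes the window in which $\Rs\asymp R_0$. Taking $t=(1+\delta)d$ and comparing the two terms gives the following.

\begin{cor}\label{cor:delta}
Fix $\delta>0$ and write $\Gamma:=\log n/\log\log n$.
\begin{enumerate}
\item[(a)] If $\Gamma^{1/k}\ll d\ll\Gamma^{(k-1)/(k(k-2))}$, then
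\[
\lim_{n\to\infty}-\frac{\log\PP(\lambda(\HH)\ge(1+\delta)d)}{d^k\log d}=(k-1)(1+\delta)^k .
\]
\item[(b)] If $d\gg\Gamma^{(k-1)/(k(k-2))}$ and $n^{J(k-1)/k}\ll d\ll n^{(J+1)(k-1)/k}$ with $0\le J\le k-1$, then
\[
\lim_{n\to\infty}-\frac{\log\PP(\lambda(\HH)\ge(1+\delta)d)}{d^{k/(k-1)}\log(1/p)}
=\kappa\min\Big\{(1+\delta)^k,\ \frac{\delta^J(1+\delta)^{k-J}}{\beta_J}\Big\}^{\frac1{k-1}} .
\]
\end{enumerate}
\end{cor}

\begin{rmk}
Setting $k=2$ in the formula of Theorem \ref{thm:main} returns \eqref{eq:graph1} and \eqref{eq:graph2}. The phase diagram for $k\ge3$ is nevertheless different. The star phase, which for graphs lasts until $d=n^{1/3}$, now ends at a polylogarithmic degree, and there are $k-1$ hub phases. For example, when $k=3$ the hub beats the clique for $\delta<4/5$ if $n^{2/3}\ll d\ll n^{4/3}$, and for $\delta<2$ if $n^{4/3}\ll d\ll n^2$.

A star in a graph has a second natural analogue, the \emph{sunflower} of $t^{k/(k-1)}$ edges through a common $(k-1)$-set. Its cost has the same order as that of the clique. It loses only by a constant factor, which for $k=3$ comes down to the inequality $4<9/2$; see the proof of Lemma \ref{lem:value}.
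\end{rmk}

The next result covers smaller degrees. It is the counterpart of the results of \cite{KS,BBG} on the top eigenvalue.

\begin{cor}\label{cor:typ}
Let $p\to0$ and $d\ge n^{-o(1)}$. Define $\Delta_n>d$ by $\Delta_n\log(\Delta_n/d)=\log n$, and put $\lambda_n:=\max\{d,\Delta_n^{1/k}\}$. Then $\lambda(\HH)/\lambda_n\to1$ in probability. If moreover $d\le\Delta_n^{1/k}$, then for each fixed $\delta>0$,
\[
\PP(\lambda(\HH)\ge(1+\delta)\lambda_n)=n^{1-(1+\delta)^k+o(1)} .
\]
\end{cor}

In the star phase we can also identify the cause of the deviation.

\begin{cor}\label{cor:struct}
Assume \eqref{eq:ass} and $\Rs\ll R_0$. Conditionally on $\lambda(\HH)\ge t$, the ratio $\Delta(\HH)/t^k$ tends to $1$ in probability.
\end{cor}

\subsection{Connection to the planted variational problem}
Theorem \ref{thm:main} omits the scales $t^{k/(k-1)}\asymp n^J$ with $1\le J\le k-1$. There the set $S$ in a hub of order $J$ has bounded size. The next result covers these scales too. Let $K_n$ be the complete $k$-uniform hypergraph. For $G\subset K_n$, let $G+pK_n$ be the weighted hypergraph that gives $e$ the weight $\mathbf 1_{e\in G}+p$, with $\lambda$ defined in the obvious way. Set
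\[
\Phi(s):=\min\{|G|:\ G\subset K_n,\ \lambda(G+pK_n)\ge s\}.
\]

\begin{thm}\label{thm:var}
Assume \eqref{eq:ass} and $t^{k/(k-1)}\gtrsim n$. For each fixed $\zeta\in(0,1-\rho)$ and all large $n$,
\[
(1-\zeta)\,\Phi((1-\zeta)t)\le\frac{-\log\PP(\lambda(\HH)\ge t)}{\log(1/p)}\le(1+\zeta)\,\Phi((1+\zeta)t).
\]
Both bounds are of order $t^{k/(k-1)}$.
\end{thm}

\subsection{Extensions and open problems}
We do not evaluate $\Phi$ in closed form on the $k-1$ boundary scales, where integrality effects should enter. We also have no analogue of Corollary \ref{cor:struct} in the clique and hub phases. That would need stability versions of Lemmas \ref{lem:value} and \ref{lem:anti}. Finally, one may replace the constraint $\sum x_v^k=1$ by $\sum x_v^r=1$, as in \cite{Ni}. We do not know the phase diagram for $r\neq k$.

\subsection{Outline of the proofs}\label{sec:outline}
We follow the plan of \cite{Ba}. First, one discards the parts of the hypergraph that are harmless at the large deviation scale, sorting them by degree. What remains is a small \emph{core}. Second, one takes a union bound over cores, in which vertices of very small degree carry entropy and so reduce the cost of their edges. Cores were introduced for subgraph counts by Harel, Mousset and Samotij \cite{HMS}. The role of their low-degree vertices was brought out in \cite{HMS,BB,Ba}, and more recently in \cite{CAHMS}.

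The cores in \cite{Ba} are defined through counts of closed walks. Ours consist of the edges on which the product of the eigenvector entries is large. Such a set of edges has few possible shapes, which gives the union bound (Lemma \ref{lem:count}). A weighted H\"older inequality then shows that the entropy gain never makes up for the loss in spectral radius (Lemma \ref{lem:value}).

The reduction to a core depends on $\alpha:=\lim\log t/\log n$. If $\alpha=0$, we localize the eigenvector and split the edges into a core, a family of disjoint stars and a negligible remainder, in the spirit of \cite{KS,BBG,Ba}. If $\alpha>0$, we rank the vertices by their eigenvector entries and use the sparsity of initial segments, an idea that goes back to Kahn and Szemer\'edi \cite{FKS}.

It remains to solve an extremal problem in which the eigenvector may live on many scales at once. We do this with an antichain argument (Lemma \ref{lem:anti}) modeled on Lubell's proof of Sperner's theorem \cite{Lu}.

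\subsection{Notation}\label{sec:not}
A hypergraph $G$ is identified with its edge set. We write $V(G)$ for the set of vertices that it covers, $\Delta(G)$ for its maximum degree, and $G[S]$ for the set of its edges inside $S$. It is convenient to use the \emph{weights} $w_v=x_v^k$. Let $\cW:=\{w\in[0,1]^n:\sum_vw_v\le1\}$, and put
\[
w_e:=\prod_{v\in e}w_v,\qquad w(S):=\sum_{v\in S}w_v,\qquad f(G,w):=k\sum_{e\in G}w_e^{1/k}.
\]
Thus $f(G,\cdot)$ is homogeneous of degree one, $\lambda(G)=\max_{w\in\cW}f(G,w)$, and $k!\sum_{e\in K_n}w_e\le1$. We call $f(F,w)$ the \emph{contribution} of an edge set $F$. We abbreviate
\[
m:=t^{k/(k-1)},\qquad \ell:=\log(1/p),\qquad L:=\log(t^k/d),\qquad R:=\min\{\Rs,R_J\}.
\]
By \eqref{eq:ass}, we have $\ell,L\to\infty$, $\ell\le k\log n$ and $\Rs\asymp t^kL\ge\log n$. Also $R_J\asymp m\ell$ and $R_J\le\kappa m\ell\le m\ell$.

Throughout, $n$ is large, and $a\ll b$ means $a/b\to0$. Implicit constants may depend on fixed parameters but never on $w$. It suffices to argue along subsequences. So we assume that $\log t/\log n\to\alpha$, that $R/(m\ell)$ converges, and that the same term attains the minimum in $R$ for all $n$.

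\subsection*{Organization of the paper}
Section \ref{sec:zero} contains the lower bound for all $\alpha$, the two lemmas on cores, and the upper bound for $\alpha=0$. Section \ref{sec:pos} gives the upper bound for $\alpha>0$. Theorem \ref{thm:var} and Corollary \ref{cor:typ} are proved in Section \ref{sec:var}. The elementary inequalities are verified in Appendix \ref{app}.

\section{Proofs of Theorem \ref{thm:main} for $\alpha=0$ and Corollary \ref{cor:struct}}\label{sec:zero}

We begin with some tools. For $a,y\ge0$, the AM--GM inequality gives
\begin{equation}\label{eq:amgm}
k\,a^{1/k}\Big(\frac y{k-1}\Big)^{(k-1)/k}\le a+y .
\end{equation}
A binomial variable $X$ satisfies the Chernoff bound
\begin{equation}\label{eq:bin}
\PP(X\ge z)\le(e\,\mathbb EX/z)^z,\qquad z>0 .
\end{equation}
The sum of the degrees in $\HH$ over a set $S$ is a sum of independent variables with values in $[0,k]$, and it has mean $d|S|\le t|S|$. So for $\eps\in(0,1)$, Bernstein's inequality gives
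\begin{equation}\label{eq:bern}
\PP\Big(\sum_{v\in S}\deg(v)\ge d|S|+z\Big)\le e^{-\eps z/(4k)}\qquad\text{whenever }z\ge\eps t|S| .
\end{equation}

\begin{lem}\label{lem:basic}
Let $G\subset K_n$ and $w\in\cW$. For an edge $e$, let $w_e^{(1)}\ge\dots\ge w_e^{(k)}$ be the weights of its vertices. Sums over $e$ run over $G$.
\begin{enumerate}
\item[(i)] For any positive numbers $c_e$,
\[
f(G,w)\le\Big(\kappa^{-1}\sum_ec_e\Big)^{(k-1)/k}\Big(k!\sum_ec_e^{1-k}w_e\Big)^{1/k}.
\]
Equality holds if $c_e$ and $w_e$ are constant on $G$. In particular, $\lambda(G)\le(|G|/\kappa)^{(k-1)/k}$.
\item[(ii)] $f(G,w)\le\Delta(G)\,w(V(G))$, and $\lambda(G)\ge\max\{k|G|/n,\ \Delta(G)^{1/k}\}$.
\item[(iii)] We have
\[
f(G,w)\le k\Delta(G)^{1/k}\Big(\sum_ew_e^{(2)}\Big)^{(k-1)/k},\qquad
f(G,w)\le k\Delta(G)^{(k-1)/k}\Big(\sum_ew_e^{(k)}\Big)^{1/k}.
\]
If $w_e^{(k)}\le\sigma^kw_e^{(1)}$ for all $e\in G$, then $f(G,w)\le k\sigma\Delta(G)$.
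\item[(iv)] Rank the vertices by nonincreasing weight, and let $S_j$ consist of the first $j$. Fix $i\in[k]$. If, for every $j$, at most $Dj$ edges of $G$ have $i$ or more vertices in $S_j$, then $\sum_ew_e^{(i)}\le D$.
\item[(v)] Suppose that each edge of $G$ has exactly one vertex in $W$, and that no vertex outside $W$ lies in two edges. With $\mu:=w(V(G)\setminus W)$,
\[
f(G,w)\le k\Big(\sum_{v\in W}\deg_G(v)w_v\Big)^{1/k}\Big(\frac\mu{k-1}\Big)^{(k-1)/k}.
\]
\item[(vi)] If $f(G,w)=\lambda(G)$, then the edges meeting a set $S$ contribute at most $k\lambda(G)w(S)$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:theta}
Let $B_j(\theta):=\binom kj\theta^j(1-\theta)^{k-j}$. For $0\le j\le J$ and $\theta\in[0,1]$,
\[
\varphi_J^{k-1}B_j(\theta)\le(1-\rho\theta)^k .
\]
If $\varphi_J<1$, then equality holds for $j=J$ and some $\theta\in(0,1)$.
\end{lem}

Both lemmas are proved in Appendix \ref{app}.

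\begin{proof}[Proof of Theorem \ref{thm:main} (lower bound on the probability, all $\alpha$)]
\emph{Star.} Split $[n]$ into two halves. For each $v$ in the first half, count the edges formed by $v$ and $k-1$ vertices of the second half. These counts are independent binomial variables with at least $n$ trials and mean of order $d$. Let $1+d\ll z\le n$. Evaluating the binomial mass function at $\lceil z\rceil$ gives
\begin{equation}\label{eq:star}
\PP(\Delta(\HH)\ge z)\ge1-e^{-\lfloor n/2\rfloor q},\qquad q=\exp\big(-(1+o(1))z\log(z/d)\big).
\end{equation}
If $R=\Rs$, then $t^k=O(m\log n)$, so $t$ is at most polylogarithmic. Take $z=t^k$ in \eqref{eq:star}. By Lemma \ref{lem:basic}(ii), $\PP(\lambda(\HH)\ge t)\ge e^{-(1+o(1))\Rs}$.

\emph{Clique.} Let $s$ be the least integer with $\binom{s-1}{k-1}\ge t$. The clique on $[s]$ has spectral radius at least $t$, and it has $(1+o(1))\kappa m$ edges. This gives the bound when $R=R_J$ and $\varphi_J=1$.

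\emph{Hub.} Let $\varphi_J<1$. Then $J\ge1$ and $\rho>0$. Fix $\eta>0$. Let $G$ consist of the $k$-sets with exactly $J$ vertices outside $[s]$, where $s$ is the least integer for which $|G|\ge(1+\eta)\kappa\varphi_Jm$. Since $n^J\ll m\ll n^k$, we have $1\ll s\ll n$, and hence $|G|=(1+\eta+o(1))\kappa\varphi_Jm$.

Take $\theta$ from the equality case of Lemma \ref{lem:theta}. Spread weight $1-\theta$ uniformly on $[s]$, and weight $\theta$ uniformly on its complement. Then $k!\sum_{e\in G}w_e\to B_J(\theta)$, so Lemma \ref{lem:basic}(i) gives
\[
f(G,w)=(1+o(1))(1+\eta)^{(k-1)/k}(1-\rho\theta)\,t .
\]
The edges of $\HH$ that avoid $[s]$ are independent of the event $G\subset\HH$. With probability $1-o(1)$ there are $(1+o(1))nd/k$ of them, and they contribute $(\rho\theta+o(1))t$. Therefore $\PP(\lambda(\HH)\ge t)\ge p^{|G|}/2$. Now let $\eta\downarrow0$.
\end{proof}

We turn to the upper bound. The next definition and the two lemmas after it are used for all $\alpha$. They require only \eqref{eq:ass}.

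\begin{dfn}[Cores, leaves and cost]\label{dfn:core}
Put $\Lambda:=\min\{\ell^{2k},m^{1/4}\}$ and $h:=\max\{\log(n/m),0\}$. A pair $(G,w)$, with $G\subset K_n$ and $w\in\cW$, is a \emph{core} if $w_e\ge1/(\Lambda m)$ for all $e\in G$. Its \emph{leaves} are the vertices $v\in V(G)$ with $w_v<\Lambda/m$. If it has $b$ leaves, its \emph{cost} is
\[
\cost(G,w):=|G|\ell-bh .
\]
We say that the core lies in $\HH$ if $G\subset\HH$. We also write $\Core(w):=\{e\in\HH:w_e\ge1/(\Lambda m)\}$.
\end{dfn}

If an edge of a core contains a leaf, then each of its other vertices has weight greater than $\Lambda^{-2}\ge\Lambda/m$. So each edge contains at most one leaf, and $b\le|G|$. Moreover $p=O(t/n^{k-1})$ and $m^{k-1}=t^k\gg t$, so $p\le(m/n)^{k-1}$. Hence
\begin{equation}\label{eq:h}
h\le\frac\ell{k-1}\qquad\text{and}\qquad\cost(G,w)\ge\frac{|G|\ell}2 .
\end{equation}

\begin{lem}\label{lem:count}
Let $r\asymp m\ell$.
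\begin{enumerate}
\item[(a)] The probability that some core of cost greater than $r$ lies in $\HH$ is at most $e^{-(1-o(1))r}$.
\item[(b)] Let $\alpha=0$, and fix $N$ and $c>0$. The same bound holds for the following event: there are a core $(G,w)$ lying in $\HH$ and a set $W$ of at most $N$ vertices such that the number $D$ of edges of $\HH\setminus G$ meeting $W$ satisfies $D\ge ct^k$ and $\cost(G,w)+DL>r$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:value}
Let $(G,w)$ be a core of cost at most $y\kappa m\ell$, and let $V\supset V(G)$ be a nonempty vertex set. Put $s:=w(V)$ and $a:=\max\{s/k,\ \max_{v\in V}w_v\}$. Then
\[
f(G,w)\le t\,y^{(k-1)/k}\cdot k\,a^{1/k}\Big(\frac{s-a}{k-1}\Big)^{(k-1)/k}\le t\,y^{(k-1)/k}\,s .
\]
\end{lem}

In the rest of this section, apart from the proofs of these two lemmas, we assume that $\alpha=0$. Then $J=0$, $\ell\asymp\log n$ and $R=n^{o(1)}$. Fix a small $\eps>0$, and define
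\[
u:=\Big\lceil\frac{2R}{\log n}\Big\rceil,\qquad I:=\lceil1/\eps\rceil,\qquad \omega_i:=\frac{t^{10+ik(k+1)}}n,\qquad N:=\lceil12k/\eps^k\rceil .
\]
Note that $u=O(m)$. We single out two sets of vertices,
\[
Y:=\{v:\deg(v)>d+\eps t\},\qquad W:=\{v:\deg(v)\ge\eps^kt^k\},
\]
and let $\HH_W$ be the set of edges of $\HH$ that meet $W$.

\begin{lem}\label{lem:good}
With probability $1-O(e^{-2R})$ all of the following hold.
\begin{enumerate}
\item[(a)] $\Delta(\HH)\le t^{k+1}$.
\item[(b)] For every $S$ with $|S|\le n/t^{10}$, at most $\frac32|S|+3u$ edges of $\HH$ have two or more vertices in $S$.
\item[(c)] $|Y|\le t^{-k-1}/\omega_I$.
\item[(d)] Each connected component of $\HH_W$ contains fewer than $N$ vertices of $W$. If $R\gg\log n$, then $|W|<N$.
\end{enumerate}
\end{lem}

We prove the three lemmas in Section \ref{sec:lemmas}, after deducing the upper bound from them.

\begin{proof}[Proof of Theorem \ref{thm:main} for $\alpha=0$ (upper bound)]
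Fix a small $\eta>0$, and take $\eps$ sufficiently small in terms of $\eta$, $\rho$ and $k$. We work on the event of Lemma \ref{lem:good}.

\smallskip
\textbf{Step 1.} Let $\lambda_{\rm loc}:=\max\{\lambda(\HH[S]):|S|=\lfloor n/t^{10}\rfloor\}$. We claim that
\begin{equation}\label{eq:step1}
(1-k\eps)\lambda(\HH)\le\max\{d+\eps t,\ \lambda_{\rm loc}\}+2k .
\end{equation}

Let $w$ attain $\lambda(\HH)$. For some $0\le i<I$, the vertices with $\omega_i<w_v\le\omega_{i+1}$ have total weight at most $\eps$. By Lemma \ref{lem:basic}(vi), the edges meeting them contribute at most $k\eps\lambda(\HH)$. Put $V':=\{v:w_v\le\omega_i\}$ and $V'':=\{v:w_v>\omega_{i+1}\}$.

The edges meeting both $V'$ and $V''$ contribute at most $k$, by Lemma \ref{lem:good}(a) and Lemma \ref{lem:basic}(iii) with $\sigma=t^{-k-1}$. The edges inside $V'$ that meet $Y$ contribute at most $k|Y|\Delta(\HH)\omega_I\le k$. The other edges inside $V'$ contribute at most $(d+\eps t)w(V')$, by Lemma \ref{lem:basic}(ii). Finally, $|V''|\le n/t^{10}$, so the edges inside $V''$ contribute at most $\lambda_{\rm loc}\,w(V'')$. Adding these bounds proves \eqref{eq:step1}.

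\smallskip
\textbf{Step 2.} Now let $S$, and a vector $w$ supported on $S$, attain $\lambda_{\rm loc}$. We construct $G_0,\Sigma\subset\HH$ such that
\begin{equation}\label{eq:step2}
|G_0|\le5u,\qquad \lambda_{\rm loc}\le f(G_0,w)+f(\Sigma,w)+6k\eps t ,
\end{equation}
and such that $\Sigma$ is a family of disjoint stars in the following sense. Each edge of $\Sigma$ has exactly one vertex in $W$, and its other vertices lie outside $V(G_0)$ and in no other edge of $\Sigma$.

Rank the vertices by nonincreasing weight, with those of $S$ first. Let $G_0$ consist of the edges of $\HH[S]$ with at least two vertices in $S_u$. Lemma \ref{lem:good}(b) gives $|G_0|\le5u$. It also shows that, for every $j$, at most $5j$ edges of $\HH[S]\setminus G_0$ have two or more vertices in $S_j$. By Lemma \ref{lem:basic}(iv) and (iii),
\begin{equation}\label{eq:rest}
f(F,w)\le5k\,\Delta(F)^{1/k}\qquad\text{for every }F\subset\HH[S]\setminus G_0 .
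\end{equation}
In particular, the edges of $\HH[S]\setminus G_0$ that avoid $W$ contribute at most $5k\eps t$.

The remaining edges of $\HH[S]\setminus G_0$ lie in $\HH_W$. Consider those in one component of $\HH_W$, and let $W'$ be the set of vertices of $W$ in that component, so that $|W'|<N$. First delete the edges with two or more vertices in $W'\cup V(G_0)$. There are $O(u)$ of these, by Lemma \ref{lem:good}(b).

Among the edges that are left, choose a maximal family of pairs such that no edge is used twice and the two edges of each pair share a vertex outside $W'$. Suppose there are $q$ pairs. Then $q\le N\Delta(\HH)=n^{o(1)}$. Pick one shared vertex outside $W'$ from each pair, and apply Lemma \ref{lem:good}(b) to these vertices together with $W'$. This gives $2q\le\frac32(N+q)+3u$, so $q=O(u)$. Delete these $2q$ edges as well.

Do this in every component, and let $\Sigma$ be the set of surviving edges. It has the required form, by maximality. The deleted edges form a hypergraph of maximum degree $O(u)$. By \eqref{eq:rest} they contribute $O(m^{1/k})=o(t)$. This proves \eqref{eq:step2}. Put $\mu:=w(V(\Sigma)\setminus W)$.

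\smallskip
\textbf{Step 3.} Suppose that $R\ll m\ell$. Then $R=\Rs$ and $u=o(m)$, so $f(G_0,w)=o(t)$ by Lemma \ref{lem:basic}(i). Lemma \ref{lem:basic}(v) and \eqref{eq:amgm} give
\[
f(\Sigma,w)\le\Delta(\HH)^{1/k}(w(W)+\mu)\le\Delta(\HH)^{1/k}.
\]
By \eqref{eq:step1}, \eqref{eq:step2} and the choice of $\eps$, it follows that $\lambda(\HH)<t$ whenever $\Delta(\HH)\le(1-\eta)t^k$. Thus
\begin{equation}\label{eq:step3}
\PP\big(\lambda(\HH)\ge t,\ \Delta(\HH)\le(1-\eta)t^k\big)=O(e^{-2R}).
\end{equation}
For each fixed $c>0$, the bound \eqref{eq:bin} gives
\begin{equation}\label{eq:deg}
\PP(\Delta(\HH)\ge ct^k)\le\exp\big(\log n-(c-o(1))t^kL\big).
\end{equation}
Take $c=1-\eta$ and use $t^kL=O(R)$. We obtain $\PP(\lambda(\HH)\ge t)\le e^{-(1-O(\eta))R}$.

\smallskip
\textbf{Step 4.} Suppose that $R\asymp m\ell$. Then $R\gg\log n$, so $|W|<N$. Put $r:=(1-\eta)R$, and exclude the two events of Lemma \ref{lem:count}, with $c=\eps^k/2$. They have probability at most $e^{-(1-o(1))r}$.

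Let $G:=G_0\cap\Core(w)$. The edges of $G_0\setminus G$ contribute at most $5ku(\Lambda m)^{-1/k}=o(t)$. Let $D$ be the number of edges of $\HH\setminus G$ that meet $W$. Then $|\Sigma|\le D$. Either $W$ is empty and $D=0$, or $D\ge\eps^kt^k-5u\ge ct^k$. In both cases $\cost(G,w)+DL\le r$.

Put $\tau:=DL/r\in[0,1]$. Since $R\le\kappa m\ell$ and $R\le t^kL$, we have
\[
\cost(G,w)\le(1-\eta)(1-\tau)\kappa m\ell,\qquad|\Sigma|\le(1-\eta)\tau t^k .
\]
Let $V:=V(G)\cup W$. If $V$ is empty, then so are $G$ and $\Sigma$. Otherwise define $s$ and $a$ as in Lemma \ref{lem:value}, and note that $s+\mu\le1$. We apply Lemma \ref{lem:value} to $G$, using $y^{(k-1)/k}\le y^{1/k}$ for $y\le1$, and Lemma \ref{lem:basic}(v) to $\Sigma$. Then we use H\"older's inequality and \eqref{eq:amgm}. This gives
\begin{align*}
\frac{f(G,w)+f(\Sigma,w)}{(1-\eta)^{1/k}\,t}
&\le ka^{1/k}\bigg[(1-\tau)^{1/k}\Big(\frac{s-a}{k-1}\Big)^{\frac{k-1}k}+\tau^{1/k}\Big(\frac\mu{k-1}\Big)^{\frac{k-1}k}\bigg]\\
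&\le ka^{1/k}\Big(\frac{s-a+\mu}{k-1}\Big)^{\frac{k-1}k}\le s+\mu\le1 .
\end{align*}
By \eqref{eq:step1}, \eqref{eq:step2} and the choice of $\eps$, we conclude that $\lambda(\HH)<t$. Hence $\PP(\lambda(\HH)\ge t)\le e^{-(1-\eta-o(1))R}$.

Letting $\eta\downarrow0$ in Steps 3 and 4 completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:struct}]
The hypothesis forces $t$ to be at most polylogarithmic, so Step 3 applies. The probability in \eqref{eq:step3}, and that in \eqref{eq:deg} with $c=1+\eta$, are both at most $e^{-(1+\eta/2)R}$. On the other hand, $\PP(\lambda(\HH)\ge t)\ge e^{-(1+o(1))R}$ and $R\to\infty$.
\end{proof}

\subsection{Proofs of Lemmas \ref{lem:count}--\ref{lem:good}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:count}]
Let $\mathcal N(g,b)$ be the number of hypergraphs $G$ with $g\ge1$ edges such that, for some $w$, the pair $(G,w)$ is a core with $b$ leaves. We claim that, uniformly in $g$ and $b$,
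\begin{equation}\label{eq:N}
\log\mathcal N(g,b)\le bh+o(\ell)(g+m).
\end{equation}
We describe $G$ in three stages.

First we record each vertex $v\in V(G)$ that is not a leaf, together with $w'_v$, the largest power of $2$ not exceeding $w_v$. There are at most $q:=\min\{n,m/\Lambda\}$ such vertices. So there are $e^{O(q\log n)}$ possible records. If $m\le n^2$, then $p=O(n^{-2/3})$ because $k\ge3$, and hence $q\log n=O(m\ell/\Lambda)$. If $m>n^2$, then $q\log n\le n\log n=o(m)$. In both cases $q\log n=o(m\ell)$.

Next we choose the leaves. If $b\ge1$, then $\log\binom nb\le b\log(n/m)+b\log(em/b)\le bh+m$.

Finally we choose the edges. An edge without a leaf satisfies $w'_e\ge2^{-k}/(\Lambda m)$, and at most $2^k\Lambda m$ sets of recorded vertices do so. An edge with a leaf has its other vertices among those with $w'_v\ge\Lambda^{-2}/2$, and there are at most $2\Lambda^2$ of these. So $G$ is a $g$-element subset of a known family of at most $2^k\Lambda^{2k}(m+g)$ sets. The number of choices is at most
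\[
\big(e2^k\Lambda^{2k}\big)^g(1+m/g)^g\le\exp\big(O(g\log\Lambda)+m\big).
\]
Since $\log\Lambda=o(\ell)$, this proves \eqref{eq:N}.

By \eqref{eq:N} and \eqref{eq:h}, the probability that $\HH$ contains a core with parameters $(g,b)$ is at most $\exp\big(o(m\ell)-(1-o(1))(g\ell-bh)\big)$. This also holds trivially for $g=0$.

For (b), there are at most $(n+1)^N=e^{o(m\ell)}$ choices of $W$. Fix $G$, $W$ and $D\ge ct^k$. By \eqref{eq:bin}, the probability that $D$ edges of $\HH\setminus G$ meet $W$ is at most $(eNd/D)^D\le e^{-(1-o(1))DL}$. This event is independent of the event $G\subset\HH$.

Now sum over all $(g,b,D)$ with $g\ell-bh+DL>r$, taking $D=0$ in part (a). For each fixed $\xi\in(0,1/2)$, the sum is at most
\[
e^{o(m\ell)-(1-2\xi)r}\sum_{g,D\ge0}(g+1)e^{-\xi(g\ell/2+DL)}=e^{-(1-2\xi-o(1))r}.
\]
As $\xi$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:value}]
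We may assume that $G\ne\emptyset$. Let $Z$ be the set of leaves. For each leaf choose one edge containing it. The chosen edges are distinct; call their set $G_1$. Put $c_e:=1-h/\ell$ on $G_1$ and $c_e:=1$ on $G\setminus G_1$. Then $\sum_ec_e=\cost(G,w)/\ell$, so Lemma \ref{lem:basic}(i) gives
\[
f(G,w)\le t\,y^{(k-1)/k}E^{1/k},\qquad E:=k!\sum_{e\in G}c_e^{1-k}w_e .
\]
It suffices to prove that
\begin{equation}\label{eq:E}
E\le k^ka\Big(\frac{s-a}{k-1}\Big)^{k-1},
\end{equation}
since the second inequality of the lemma is \eqref{eq:amgm}. By \eqref{eq:h} and $k\ge3$,
\begin{equation}\label{eq:four}
c_e^{1-k}\le\Big(\frac{k-1}{k-2}\Big)^{k-1}\le4<\frac92\le\frac{k^k}{k!}.
\end{equation}

Let $T$ consist of the $k-1$ heaviest vertices of $V$, and let $w_T$ be the product of their weights. If $Z\neq\emptyset$, then $V$ contains $k-1$ vertices of weight at least $\Lambda/m$, so $T\cap Z=\emptyset$. Clearly $\sum_{e\in G_1}w_e\le w_T\,w(Z)$. An edge of $G$ inside $T\cup Z$ contains at most one leaf, so it has the form $T\cup\{v\}$ with $v\in Z$. The sum of $w_e$ over such edges is therefore also at most $w_T\,w(Z)$.

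Let $E'$ be $k!$ times the sum of $w_e$ over the edges of $G$ not contained in $T\cup Z$. Let $v_*\in T$ be the heaviest vertex, and put $a_*:=w_{v_*}$ and $x:=w(T\cup Z)-a_*$. By \eqref{eq:four} and the AM--GM inequality,
\begin{equation}\label{eq:E2}
E\le E'+k!\,w_Tw(Z)+(k^k-k!)\,w_Tw(Z)\le E'+k^ka_*\Big(\frac x{k-1}\Big)^{k-1}.
\end{equation}

Expanding $k$-th powers shows that $E'\le s^k-(a_*+x)^k$. With \eqref{eq:amgm} and \eqref{eq:E2}, this gives $E\le s^k$, which is \eqref{eq:E} when $a=s/k$.

It remains to treat the case $a=a_*\ge s/k$. Put $z:=s-a$, so that $x\le z\le(k-1)a$. Separating the edges that avoid $v_*$ from those that contain it, we get
\[
E'\le(z^k-x^k)+ka(z^{k-1}-x^{k-1})\le2ka(z^{k-1}-x^{k-1}).
\]
Here we used $z^k-x^k\le\frac k{k-1}z(z^{k-1}-x^{k-1})$. Since $2k\le k^k/(k-1)^{k-1}$, substituting this into \eqref{eq:E2} yields \eqref{eq:E}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:good}]
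(a) By \eqref{eq:bin}, the failure probability is at most $n\exp(-t^{k+1}L)\le e^{-2R}$.

(b) Let $|S|=s\le n/t^{10}$. The number of edges in question is binomial, with mean at most $ks^2t/n$. We have $ekst/n\le t^2s/n\le(s/n)^{4/5}$. By \eqref{eq:bin}, the probability that some set of size $s$ fails is at most
\[
\Big(\frac{en}s\Big)^s\Big(\frac sn\Big)^{\frac45(\frac32s+3u)}\le e^{-s}\Big(\frac sn\Big)^{12u/5}.
\]
For $s\le\sqrt n$ the last factor is at most $e^{-2R}$. The terms with $s>\sqrt n$ sum to $O(e^{-\sqrt n})=O(e^{-2R})$.

(c) Put $y:=\lceil t^{-k-1}/\omega_I\rceil$. Then $n/y=t^{O(1)}$ and $y=n^{1-o(1)}$. By \eqref{eq:bern},
\[
\PP(|Y|\ge y)\le(en/y)^ye^{-\eps^2ty/(4k)}\le e^{-y}\le e^{-2R}.
\]

(d) Fix a set $S$ of $N$ vertices and a set $F$ of at most $2N$ edges. If $S\subset W$, then at least $z:=N\eps^kt^k/(2k)$ edges of $\HH\setminus F$ meet $S$. By \eqref{eq:bin},
\begin{equation}\label{eq:SW}
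\PP(S\subset W\mid F\subset\HH)\le(eNd/z)^z\le e^{-4t^kL}.
\end{equation}
If $R\gg\log n$, take $F=\emptyset$ and sum over the at most $n^N$ sets $S$. This proves the second assertion.

For the first assertion, call two vertices of $W$ adjacent if they lie in one edge or in two intersecting edges. The vertices of $W$ in a component of $\HH_W$ are connected under this relation. So if a component contains $N$ or more of them, there are a connected hypergraph $F\subset\HH$ with at most $2N$ edges and a set $S\subset V(F)\cap W$ of size $N$.

Order the edges of $F$ so that each one after the first meets an earlier one. This shows that the expected number of pairs $(F,S)$ with $F\subset\HH$ connected, $|F|\le2N$ and $S\subset V(F)$ is $O(nt^{2N})$. By \eqref{eq:SW} and $t^kL\ge\log n$, the failure probability is $O(nt^{2N}e^{-4t^kL})=O(e^{-2R})$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} for $\alpha>0$}\label{sec:pos}

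Here $t$ grows polynomially, so $\Lambda=\ell^{2k}$ and $R=R_J$. Only the upper bound remains to be proved. For a constant $M$, define the \emph{bulk} of $w$ by
\[
V_M(w):=\{v:w_v\le M/n\}.
\]
The first lemma says that only the bulk and the core contribute. It requires only \eqref{eq:ass} and $\alpha>0$.

\begin{lem}\label{lem:red}
For each $\eps\in(0,1)$ there is a constant $M$ such that the following holds with probability at least $1-2e^{-m\ell}$. There is $\HH'\subset\HH$ with $\Delta(\HH')\le d+\eps t$ such that, for all $w\in\cW$,
\[
f(\HH,w)\le f(\HH'[V_M(w)],w)+f(\Core(w),w)+5k\eps t .
\]
\end{lem}

The second lemma is deterministic. It says that an eigenvector spread over many scales does no better than one on two scales.

\begin{lem}\label{lem:anti}
Fix $\eps\in(0,1)$ and $A,M\ge1$. Let $J\le k-1$ and $m\ll n^{J+1}$. For all large $n$ and every $w\in\cW$, there is $\theta\in[w(V_M(w)),1]$ such that
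\[
k!\sum_{e\in K_n:\ 1/(Am)\le w_e\le A/m}w_e\le\max_{0\le j\le J}B_j(\theta)+2k\eps .
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main} for $\alpha>0$ (upper bound)]
Fix small $\eta,\eps>0$, and put $r:=(1-\eta)R_J$. By Lemmas \ref{lem:count}(a) and \ref{lem:red}, outside an event of probability $e^{-(1-o(1))r}$, every core in $\HH$ has cost at most $r$ and the conclusion of Lemma \ref{lem:red} holds. We show that $f(\HH,w)<t$ for all $w\in\cW$ in this case.

Put $A:=\eps^{-k}$ and
\[
G:=\{e\in\HH:1/(Am)\le w_e\le A/m\}\subset\Core(w).
\]
By \eqref{eq:h}, $|\Core(w)|\le2m$. So the edges of $\Core(w)$ with $w_e<1/(Am)$ contribute at most $2k\eps t$. At most $m/A$ edges have $w_e>A/m$. By Lemma \ref{lem:basic}(i) and $\kappa\ge1/k$, they contribute at most $k\eps t$. Using Lemma \ref{lem:basic}(ii) for the bulk, we obtain
\begin{equation}\label{eq:red}
f(\HH,w)\le d\,w(V_M(w))+f(G,w)+9k\eps t .
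\end{equation}

We claim that, for some $\theta\in[w(V_M(w)),1]$,
\begin{equation}\label{eq:claim}
f(G,w)\le t\big((1-\eta)\varphi_J\big)^{(k-1)/k}\Big(\max_{0\le j\le J}B_j(\theta)+2k\eps\Big)^{1/k}.
\end{equation}
If $J\ge1$, then $h=0$, so $|G|\le(1-\eta)\kappa\varphi_Jm$. The claim follows from Lemma \ref{lem:basic}(i) with $c_e=1$ and Lemma \ref{lem:anti}.

If $J=0$, take $\theta:=w(V_M(w))$. Every vertex of $G$ has weight at least $1/(Am)$, which exceeds $M/n$ because $m\ll n$. So $w(V(G))\le1-\theta=B_0(\theta)^{1/k}$, and the claim follows from Lemma \ref{lem:value}.

Now combine \eqref{eq:red} and \eqref{eq:claim} with Lemma \ref{lem:theta}. Since $(1-\eta)^{(k-1)/k}\le1-\eta/2$, we get
\begin{align*}
f(\HH,w)/t&\le\rho\theta+(1-\eta/2)(1-\rho\theta)+(2k\eps)^{1/k}+9k\eps+o(1)\\
&\le1-\eta(1-\rho)/2+(2k\eps)^{1/k}+9k\eps+o(1).
\end{align*}
For small $\eps$ this is less than $1$. Hence $\PP(\lambda(\HH)\ge t)\le e^{-(1-\eta-o(1))R_J}$, and we let $\eta\downarrow0$.
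\end{proof}

\subsection{Proofs of Lemmas \ref{lem:red} and \ref{lem:anti}}

\begin{proof}[Proof of Lemma \ref{lem:red}]
Let $Y:=\{v:\deg(v)>d+\eps t\}$, and let $\HH'$ consist of the edges of $\HH$ that avoid $Y$. We use two high-probability events.

\smallskip
\textbf{Step 1.} For a large constant $C$, with probability at least $1-e^{-m\ell}$,
\begin{equation}\label{eq:HY}
|\HH\setminus\HH'|\le Cm\ell .
\end{equation}
Suppose that \eqref{eq:HY} fails. Put $s:=|Y|$ and $z:=\sum_{v\in Y}\deg(v)-ds$. Then $z\ge\eps ts\ge\eps ds$. It follows that $z\ge\frac\eps2\sum_{v\in Y}\deg(v)\ge\eps Cm\ell/2$. Averaging the two lower bounds gives $z\ge\eps ts/2+\eps Cm\ell/4$. By \eqref{eq:bern}, the failure probability is at most
\[
\sum_{s\ge1}n^s\exp\Big(-\frac{\eps}{4k}\Big(\frac{\eps ts}2+\frac{\eps Cm\ell}4\Big)\Big).
\]
Since $t\gg\log n$, this is at most $e^{-m\ell}$ for $C=16k/\eps^2$.

\smallskip
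\textbf{Step 2.} Put $D:=\eps^kt$ and $s_0:=Bm/t$, where $B$ is a large constant. Note that $s_0=Bt^{1/(k-1)}=o(n)$. With probability at least $1-e^{-m\ell}$,
\begin{equation}\label{eq:sparse}
|\HH[S]|\le D|S|\qquad\text{whenever }s_0\le|S|\le n/B .
\end{equation}
By \eqref{eq:bin}, a given set of size $s$ fails with probability at most $e^{-\psi(s)}$, where
\[
\psi(s):=Ds\log\frac D{es^{k-1}p}.
\]
We have $n^{k-1}p=O(t)$. So if $B$ is large, the logarithm is at least $k$ for all $s\le n/B$. On this range $\psi$ is increasing and $\psi(s)\ge2Ds$. Also $\psi(s_0)=(1+o(1))\eps^kBm\ell\ge2m\ell$ for large $B$. Hence $\psi(s)\ge m\ell+Ds$ on $[s_0,n/B]$. Since $D\gg\log n$, a union bound proves \eqref{eq:sparse}.

\smallskip
\textbf{Step 3.} Assume \eqref{eq:HY} and \eqref{eq:sparse}, put $M:=B\eps^{-k}$, and fix $w\in\cW$. An edge outside $\Core(w)$ contributes at most $k(\Lambda m)^{-1/k}=kt/(m\ell^2)$. So any set of $O(m\ell)$ such edges contributes $o(t)$. This accounts for $\HH\setminus\HH'$.

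Rank the vertices by nonincreasing weight, and split $\HH'$ according to the rank $j$ of the last vertex of an edge. Recall that $\Delta(\HH')\le2t$.
\begin{itemize}
\item There are at most $s_0^k=B^km$ edges with $j\le s_0$. Those outside $\Core(w)$ contribute $o(t)$.
\item For the edges with $s_0<j\le n/B$, Lemma \ref{lem:basic}(iv) and \eqref{eq:sparse} give $\sum_ew_e^{(k)}\le D$. By Lemma \ref{lem:basic}(iii), they contribute at most $k(2t)^{(k-1)/k}D^{1/k}\le2k\eps t$.
\item An edge with $j>n/B$ has $w_e^{(k)}\le B/n$. Either it lies inside $V_M(w)$, or $w_e^{(k)}\le\eps^kw_e^{(1)}$. By Lemma \ref{lem:basic}(iii), the edges of the second kind contribute at most $2k\eps t$.
\end{itemize}
Adding these bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:anti}]
Put $M_0:=\max\{M,1/\eps\}$ and $M_{i+1}:=A^2M_i^{2k}$. For some $0\le i<\lceil1/\eps\rceil$, the vertices with $M_i<nw_v\le M_{i+1}$ have total weight at most $\eps$. The vertices with $nw_v<1/M_i$ also have total weight at most $\eps$. We bound the sum in the lemma by a sum of products of weights over ordered $k$-tuples of vertices. Tuples containing a vertex of either of these two kinds account for at most $2k\eps$.

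Call a vertex \emph{low} if $1/M_i\le nw_v\le M_i$, and \emph{high} if $nw_v>M_{i+1}$. Let $\theta:=w(V_{M_i}(w))$. Then the low vertices have total weight at most $\theta$, and the high vertices have total weight at most $1-\theta$.

Consider a $k$-tuple of low and high vertices whose product of weights lies in $[1/(Am),A/m]$. The product of the numbers $nw_v$ over its high vertices must lie in the interval
\[
\mathcal I:=\Big[\frac{n^k}{AM_i^km},\ \frac{AM_i^kn^k}m\Big].
\]
Suppose that the tuple has $j$ low vertices. Each factor $nw_v$ is at most $n$, so $n^j\le AM_i^km\ll n^{J+1}$. Thus $j\le J$. In particular, no such tuple exists if there are no high vertices.

Otherwise, let $X_1,X_2,\dots$ be independent copies of $nw_v$, where $v$ is a high vertex chosen with probability proportional to $w_v$. Put $q_l:=\PP(X_1\cdots X_l\in\mathcal I)$. Every $X_l$ exceeds $M_{i+1}$, which is the ratio of the endpoints of $\mathcal I$. So the sequence of partial products visits $\mathcal I$ at most once, and $\sum_lq_l\le1$. The tuples under consideration therefore have total weight at most
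\[
\sum_{j=0}^J\binom kj\theta^j(1-\theta)^{k-j}q_{k-j}\le\max_{0\le j\le J}B_j(\theta).
\]
Since $M_i$ belongs to a fixed finite list, the argument is uniform in $w$.
\end{proof}

\section{Proofs of Theorem \ref{thm:var} and Corollary \ref{cor:typ}}\label{sec:var}

\begin{proof}[Proof of Theorem \ref{thm:var}]
We have $pf(K_n,w)\le d$ for all $w\in\cW$. Lemma \ref{lem:basic}(i) and the clique construction then show that $\Phi((1\pm\zeta)t)\asymp m$ and $\Phi((1-\zeta)t)\le m$.

Let $G$ attain $\Phi((1+\zeta)t)$, and choose $w$ with $f(G,w)+pf(K_n,w)\ge(1+\zeta)t$. Condition on $G\subset\HH$. Then $f(\HH,w)$ has mean at least $(1-p)(1+\zeta)t$. Its variance is at most $kpf(K_n,w)\le kd=o(t^2)$. By Chebyshev's inequality, $\PP(\lambda(\HH)\ge t)\ge p^{|G|}/2$. This proves the second inequality of the theorem.

For the first, note that $\alpha>0$. Fix a small $\eps>0$, and take $M$ and $\HH'$ from Lemma \ref{lem:red}. We claim that, outside a further event of probability at most $e^{-m\ell}$,
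\begin{equation}\label{eq:bulk}
f(\HH'[V_M(w)],w)\le pf(K_n,w)+2\eps t\qquad\text{for all }w\in\cW .
\end{equation}
If $\rho=0$, this follows from $\Delta(\HH')\le d+\eps t$.

Suppose that $\rho>0$. Put $x_v:=(nw_v)^{1/k}$ on $V_M(w)$ and $x_v:=0$ elsewhere. Round each $x_v$ up to a multiple $x'_v$ of a small constant, chosen so that $\prod_{v\in e}x'_v\le\prod_{v\in e}x_v+\eps$ for all $e\in K_n$. There are $e^{O(n)}$ possible vectors $x'$. The left side of \eqref{eq:bulk} is at most $\frac kn\sum_{e\in\HH}\prod_{v\in e}x'_v$. For fixed $x'$, this is a sum of independent terms of size $O(1/n)$, with mean at most $pf(K_n,w)+\eps d$. By Bernstein's inequality, it exceeds its mean by $\eps t$ with probability at most $e^{-cnt}$, for some constant $c>0$. Since $t\asymp d$, we have $m\ell/(nt)\asymp p^{1/(k-1)}\ell\to0$. A union bound over $x'$ now proves \eqref{eq:bulk}.

Suppose that \eqref{eq:bulk} and the conclusion of Lemma \ref{lem:red} hold, and that $f(\HH,w)\ge t$. If $\eps$ is small, then $\lambda(\Core(w)+pK_n)\ge(1-\zeta)t$. Hence $|\Core(w)|\ge\Phi((1-\zeta)t)$. Since $m\gtrsim n$, we have $h=O(1)$, so this core has cost greater than $(1-\zeta/2)\Phi((1-\zeta)t)\ell$. Lemma \ref{lem:count}(a) completes the proof.
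\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:typ}]
Since $d\ge n^{-o(1)}$, we have $\Delta_n\to\infty$. Also $\Delta_n\le\max\{ed,\log n\}$. Put $t:=(1+\delta)\lambda_n$. Then $t^kL\ge(1+\delta)^k\log n$, so \eqref{eq:ass} holds along any subsequence on which $d/t$ converges. Theorem \ref{thm:main} (if $m\ll n$) and Theorem \ref{thm:var} (if $m\gtrsim n$) give $\PP(\lambda(\HH)\ge t)\to0$.

With probability $1-o(1)$, we have $\lambda(\HH)\ge k|\HH|/n=(1+o(1))d$. Suppose now that $d\le\Delta_n^{1/k}$. Then $d\ll\Delta_n\le\log n$. For $\delta\in(0,1)$, the bound \eqref{eq:star} with $z=(1-\delta)\Delta_n$ shows that $\lambda(\HH)\ge(1-\delta)^{1/k}\lambda_n$ with probability $1-o(1)$. This proves the convergence in probability.

In the same case, for any fixed $\delta>0$, we have $\Rs=((1+\delta)^k-1+o(1))\log n\ll R_0$. So the last assertion follows from Theorem \ref{thm:main}.
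\end{proof}

\appendix
\section{Proofs of Lemmas \ref{lem:basic} and \ref{lem:theta}}\label{app}

Several parts of Lemma \ref{lem:basic} are standard; see, for example, \cite{Ni}. We include the short proofs.

\begin{proof}[Proof of Lemma \ref{lem:basic}]
(i) Write $w_e^{1/k}=c_e^{(k-1)/k}(c_e^{1-k}w_e)^{1/k}$, apply H\"older's inequality, and use $k^k=k!\,\kappa^{1-k}$.

(ii) The first bound follows from $kw_e^{1/k}\le w(e)$. Uniform weights give $\lambda(G)\ge k|G|/n$. Let $v_0$ be a vertex of degree $\Delta=\Delta(G)\ge1$. Give it weight $1/k$, and give each other vertex $v$ the weight $|\{e\in G:v_0,v\in e\}|/(k\Delta)$. These weights sum to $1$, and each edge through $v_0$ has $w_e\ge k^{-k}\Delta^{1-k}$. Hence $\lambda(G)\ge\Delta^{1/k}$.

(iii) We have $\sum_ew_e^{(1)}\le\Delta(G)$. Also $w_e\le w_e^{(1)}(w_e^{(2)})^{k-1}$ and $w_e\le(w_e^{(1)})^{k-1}w_e^{(k)}$. The first two bounds now follow from H\"older's inequality, and the third is immediate.

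(iv) Let $a_j$ be the weight of the vertex of rank $j$, and put $a_{n+1}:=0$. Then
\[
\sum_ew_e^{(i)}=\sum_j(a_j-a_{j+1})\,\big|\{e\in G:|e\cap S_j|\ge i\}\big|\le D\sum_jj(a_j-a_{j+1})\le D .
\]

(v) If $e\cap W=\{v\}$, then the AM--GM inequality gives $w_e\le w_v\big(w(e\setminus W)/(k-1)\big)^{k-1}$. Apply H\"older's inequality, and use $\sum_ew(e\setminus W)=\mu$.

(vi) We may assume that $\lambda(G)>0$, so that $\sum_vw_v=1$. The Lagrange condition for the positive coordinates of $w$, together with homogeneity, gives $\sum_{e\ni v}w_e^{1/k}=\lambda(G)w_v$. This identity is trivial when $w_v=0$. Sum it over $v\in S$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:theta}]
The map $\theta\mapsto\theta':=(1-\rho)\theta/(1-\rho\theta)$ is a bijection of $[0,1]$, and
\[
\frac{(1-\rho)^jB_j(\theta)}{(1-\rho\theta)^k}=B_j(\theta')\le\beta_j ,
\]
with equality when $\theta'=j/k$. This gives the equality case.

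It remains to check that $\varphi_J^{k-1}\le(1-\rho)^j/\beta_j$ for $0\le j\le J$. Put $g(j):=j^j/j!$, so that $\beta_j=g(j)g(k-j)/g(k)$. The ratio $g(j+1)/g(j)$ equals $1$ for $j=0$ and $(1+1/j)^j$ for $j\ge1$, so it is increasing in $j$. Thus $\log\beta_j$ is convex in $j$. It follows that $j\mapsto\log\big((1-\rho)^j/\beta_j\big)$ is concave, and its minimum over $\{0,\dots,J\}$ is attained at $0$ or at $J$.
\end{proof}

\end{document}
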